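\documentclass[letterpaper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{compthm}{Comparison Theorem}
\newtheorem*{eqthm}{Equivariant Comparison Theorem}
\newtheorem*{locthm}{Localization Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Hsi}{H^{\mathrm{si}}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\spc}{\mathfrak{s}}
\newcommand{\SWF}{\mathrm{SWF}}
\newcommand{\HMto}{\check{H}\!M}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\grad}{grad}

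\title{Semi-infinite cycles compute\\ Seiberg-Witten Floer homology and homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a spin$^c$ rational homology $3$-sphere, we compute the groups of semi-infinite cycles, in the sense of Atiyah and Lipyanskiy, of the Chern-Simons-Dirac functional on the $L^2_{1/2}$ Coulomb slice. Semi-infinite homology is the monopole Floer homology $\widetilde{HM}$, over the integers, and a Borel construction gives the other three flavors. Framed semi-infinite bordism is the stable homotopy of Manolescu's Floer spectrum.

The main step shows that the class of a cycle is determined by its germ along the stable set of the flow. Germs are then carried from the Seiberg-Witten flow to its finite-dimensional approximation by trajectories which switch between the two.
\end{abstract}

\tableofcontents

\section{Introduction}

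Floer homology is constructed from a Morse complex, and one would like to know of what it is the homology. Atiyah \cite{A88} proposed that it is a theory of cycles of infinite dimension and codimension in the configuration space, such as the boundary values of the solutions on a $4$-manifold. Building on unpublished ideas of Mrowka and Ozsv\'ath, Lipyanskiy \cite{Lip08,Lip09,Lip14a} found compactness axioms for such cycles. The resulting groups are defined without perturbing the functional and without reference to critical points or broken trajectories. For the loop space of a cotangent bundle, he computed the bordism groups \cite{Lip09}. Suwara \cite{Suw20,Suw21} developed the Seiberg-Witten case. He proved that the $L^2_1$ moduli spaces on $4$-manifolds with boundary are Hilbert manifolds of the required kind, and that they obey a gluing theorem.

What has been missing is a computation of the groups in which these moduli spaces live. The expectation, recorded in the introduction of \cite{Suw21}, is that for a rational homology sphere one obtains the flavor $\widetilde{HM}$ of monopole Floer homology \cite{KM,Blo11}, and that a variant of the construction gives the remaining flavors. We prove both statements. We also show that the cycles detect more than homology: they recover the stable homotopy groups of Manolescu's spectrum $\SWF$ \cite{Man03}.

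\paragraph{Results.}
Let $Y$ be an oriented rational homology $3$-sphere with a metric $g$ and a spin$^c$ structure $\spc$. Let $\Cs$ be the Coulomb slice of $L^2_{1/2}$ configurations and $\Lc$ the Chern-Simons-Dirac functional. Let $\Pi^+$ and $\Pi^-$ be the positive and nonpositive spectral projections of $(\star d,D)$. A \emph{chain} of index $k$ is a map $\sigma:P\to\Cs$ from a Hilbert manifold with corners such that $\Pi^-D\sigma$ is Fredholm of index $k$, $\Pi^+D\sigma$ is compact, and $-\Lc\circ\sigma$ has the compactness properties of a squared Hilbert norm (Definition~\ref{def:chain}).

Chains define integral homology groups $\Hsi_k(\Cs)$, and framed, oriented and unoriented bordism groups $\Omega^{fr}_k(\Cs)$, $\Omega^{SO}_k(\Cs)$, $\Omega^{O}_k(\Cs)$ (Definition~\ref{def:groups}). For bordism we use smooth manifolds, as in \cite{Lip09}. For homology we use the weak corners of \cite{Lip14a} and the relations of \cite{Lip14b}.

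Let $n=n(Y,\spc,g)\in\mathbb Q$ be Manolescu's correction term, and put $\II=\Sigma^{n\mathbb C}\SWF(Y,\spc)$. This is the Floer spectrum before its grading is made independent of the metric.

\begin{compthm}
For every $k\in\mathbb Z$ there are isomorphisms
\[
\Hsi_k(\Cs)\cong\widetilde H_k(\II;\mathbb Z)\cong\widetilde{HM}_{k-2n}(Y,\spc),
\]
\[
\Omega^{fr}_k(\Cs)\cong\pi_k(\II),\qquad
\Omega^{SO}_k(\Cs)\cong\widetilde{MSO}_k(\II),\qquad
\Omega^{O}_k(\Cs)\cong\widetilde{MO}_k(\II).
\]
\end{compthm}

The isomorphism between the homology of $\II$ and $\widetilde{HM}$ is due to Lidman and Manolescu \cite{LM18}. The other four are proved here by a single argument. We write $\hh$ for any of the four semi-infinite theories and $h$ for the corresponding homology theory.

Since $\Lc$ is never perturbed, its symmetries survive. Let $G=S^1$, or $G=\mathrm{Pin}(2)$ if $\spc$ is a spin structure. For a closed free $G$-manifold $E$, put $\Cs_E=E\times_G\Cs$.

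\begin{eqthm}
There are isomorphisms $\hh_k(\Cs_E)\cong\widetilde h_k(E_+\wedge_G\II)$. In particular, let $\Cs(j)=S^{2j+1}\times_{S^1}\Cs$. For fixed $k$ and all large $j$,
\begin{align*}
\Hsi_k(\Cs(j))&\cong\HMto_{k-2n}(Y,\spc),\\
\Hsi_{k+2j+1}(\Cs(j))&\cong\widehat{HM}_{k-2n}(Y,\spc),\\
\Hsi_{k+2j}(\Cs(2j))&\cong\overline{HM}_{k-2n}(Y,\spc).
\end{align*}
\end{eqthm}

The difficulty is that $L^2_{1/2}$ is the critical regularity. The cubic term of $\Lc$ is not weakly continuous, and a chain may concentrate at arbitrarily small scales. Finite-dimensional approximation needs bounds in a higher Sobolev norm, and the Morse and Conley theories in Hilbert space \cite{Abb97,GIP99} need a compact nonlinearity. Neither applies to a chain directly.

We first remove the weak topology from the problem. Let $Z\subset\Cs$ be the set of initial points of Seiberg-Witten trajectories $[0,\infty)\to\Cs$ of finite energy. A \emph{local chain} along $Z$ is the germ of a map $\sigma$, with the same conditions on $\Pi^\pm D\sigma$, for which $\sigma^{-1}(Z)$ is compact. Local chains define groups $\hh_*(Z)$.

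\begin{locthm}
Passing to germs induces an isomorphism $\hh_*(\Cs)\to\hh_*(Z)$.
\end{locthm}

The inverse flows a germ for a time which tends to infinity at its edge. We then compare $Z$ with the stable set of the approximate flow. Following either flow for a long time turns a local chain for that flow into a local chain for the other, and these two operations are mutually inverse. The approximate flow splits, and a Pontryagin-Thom argument of the kind used in \cite{ET70,Lip09} finishes the proof.

Throughout we need to know that flowing does not change a class. The method of shrinking a cylinder to the diagonal is Lipyanskiy's \cite{Lip08,Lip14a}, and Propositions~\ref{prop:flow} and~\ref{prop:flowchain} carry it out in the gauge we need. It produces a bordism which is not smooth at one end. We show that this bordism can be smoothed (Proposition~\ref{prop:smooth}).

\paragraph{Applications.}
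The groups $\hh_k(\Cs)$ are finitely generated, and after the shift by $2n$ they are invariants of $(Y,\spc)$. Once oriented, the moduli spaces of \cite{Suw21} define elements of $\widetilde{HM}$. Conversely, every class in $\widetilde{HM}$ is represented by a semi-infinite cycle, and every stable homotopy class of $\SWF$ by a framed Hilbert manifold without boundary.

The theorems identify abelian groups. We do not prove that the relative invariants and cobordism maps of \cite{Suw21} agree with those of \cite{KM} or \cite{Man03}, and we do not treat $b_1(Y)>0$.

\paragraph{Organization.}
Section~\ref{sec:analysis} contains the analysis of trajectories. Section~\ref{sec:chains} defines chains and local chains, and Section~\ref{sec:flow} lets the flows act on them. The three theorems are proved in Section~\ref{sec:proof}. Appendix~\ref{sec:app} collects two finite-dimensional facts.

\paragraph{Notations.}
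We write $L^p_k$ for Sobolev spaces and $\wto$ for weak convergence, and we follow the sign conventions of \cite{KM}. Manifolds are metrizable and second countable. We pass to subsequences without changing notation.

\section{Analytical preparation}\label{sec:analysis}

We study Seiberg-Witten trajectories of class $L^2_1$ in Manolescu's gauge, together with their finite-dimensional approximations. We need unique continuation, a description of short trajectories, and two compactness results.

\subsection{The flow in Coulomb gauge}

Fix a spin$^c$ connection $B_0$ with flat determinant (the spin connection, if $\spc$ is spin), and let $D$ be its Dirac operator. A point of the Coulomb slice is a pair $x=(a,\psi)$ of a coclosed imaginary $1$-form and a spinor. Put $l=(\star d,D)$, and let $\Lambda$ be the sum of $|l|$ and the projection onto $\ker l$. Let $\Cs_s$ be the completion of the slice in the norm $\|x\|_s=\|\Lambda^sx\|_{L^2}$. We abbreviate $\Cs=\Cs_{1/2}$ and $\|x\|=\|x\|_{1/2}$.

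Spectral projections of $l$ and their images are written $\Pi^{<-\lambda}$, $\Cs^{<-\lambda}$ and so on. We put $\Pi^+=\Pi^{>0}$, $\Pi^-=\Pi^{\le0}$ and $x^\pm=\Pi^\pm x$. For $\lambda>0$ with $\pm\lambda$ outside the spectrum, let $p_\lambda=\Pi^{[-\lambda,\lambda]}$, $V_\lambda=p_\lambda\Cs$ and $V^-_\lambda=\Pi^-V_\lambda$.

The functional
\[
\Lc(x)=\tfrac12\langle lx,x\rangle_{L^2}+\tfrac12\langle\rho(a)\psi,\psi\rangle_{L^2}
\]
is a continuous polynomial on $\Cs$, because $L^2_{1/2}\subset L^3$. Its $L^2$ gradient in the full configuration space is
\[
\grad\Lc=(\star da+q(\psi),\,D\psi+\rho(a)\psi),\qquad q(\psi)=\rho^{-1}(\psi\psi^*)_0 .
\]
Write $q(\psi)=q_0(\psi)+d\xi(\psi)$ with $d^*q_0=0$ and $\int_Y\xi=0$. Projecting the gradient to the slice along the gauge orbits gives the vector field $F$ of \cite{Man03,LM18}. We use it together with its approximations:
\[
F=l+c,\qquad F_\lambda=l+p_\lambda c\,p_\lambda,\qquad
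c(a,\psi)=\bigl(q_0(\psi),\,\rho(a)\psi+\xi(\psi)\psi\bigr).
\]
The symbol $F_*$ stands for either $F$ or $F_\lambda$.

\begin{lemma}[nonlinear estimates]\label{lem:nonlinear}
If $\|x\|,\|x'\|\le R$, then
\begin{align}
\|(Dc(x)-Dc(x'))v\|_0&\le C_R\|x-x'\|\,\|v\|_1,\label{eq:n1}\\
\|Dc(x)v\|_0&\le C_R\|x\|_1\|v\|,\label{eq:n2}\\
\|Dc(x)v\|&\le C_R\|x\|_1\|v\|_1.\label{eq:n3}
\end{align}
The map $c:\Cs_{3/4}\to\Cs_0$ is continuous, and $Dc(x)$ is bounded on $\Cs_0$ if $x$ is smooth. The same holds for $p_\lambda c\,p_\lambda$, with the same $C_R$.
\end{lemma}

\begin{proof}
In dimension three, multiplication is bounded as a map $L^2_{1/2}\times L^2_1\to L^2$, $L^2_{3/4}\times L^2_{3/4}\to L^2$ and $L^2_1\times L^2_1\to L^2_{1/2}$. This handles the quadratic terms. The bilinear form associated to $\xi$ is a product followed by an operator of order $-1$. It therefore maps $L^2_{1/2}\times L^2_1$ and $L^2_{3/4}\times L^2_{3/4}$ to $L^2_1$, and $L^2_{1/2}\times L^2_{1/2}$ to $L^{3/2}_1\subset L^2_{1/2}$. One more multiplication handles the cubic term.
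\end{proof}

Put $l_0=\Lambda(\Pi^+-\Pi^-)$ and write $F_*=l_0+N_*$. The operator $l-l_0$ has finite rank. Let a compact subset of $\Cs$ and $\delta>0$ be given. Approximating its points by smooth ones and using \eqref{eq:n1}, we find $M$ such that
\begin{equation}\label{eq:small}
\|DN_*(x)v\|_0\le\delta\|v\|_1+M\|v\|_0
\end{equation}
for all $x$ in a neighborhood of the compact set.

For a compact interval $I$, let $W=L^2(I;\Cs_1)\cap L^2_1(I;\Cs_0)\subset C^0(I;\Cs)$. We give it the norm $|v|+\sup_t\|v(t)\|$, where
\[
|v|^2=\int_I\bigl(\|\dot v\|_0^2+\|v\|_1^2\bigr)\,dt .
\]
The oscillation of $\|v(t)\|^2$ is at most $|v|^2$. On $I=[0,T]$, expanding the square gives
\begin{equation}\label{eq:id}
|v|^2+\|v^-(0)\|^2+\|v^+(T)\|^2=\int_0^T\|\dot v+l_0v\|_0^2\,dt+\|v^+(0)\|^2+\|v^-(T)\|^2 .
\end{equation}
Solving on each eigenspace, we see that
\begin{equation}\label{eq:aps}
W\to L^2(I;\Cs_0)\oplus\Cs,\qquad v\mapsto\bigl(\dot v+l_0v,\ v^+(0)+v^-(T)\bigr)
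\end{equation}
is an isomorphism whose inverse is bounded independently of $T$. All of this remains true if the spectrum is split at another point instead of $0$.

By Lemma~\ref{lem:nonlinear}, $N_*:W\to L^2(I;\Cs_0)$ is a continuous polynomial. The inclusion $W\to L^2(I;\Cs_{3/4})$ is compact. Hence $N_*$ preserves weak convergence of sequences, and by \eqref{eq:small} its derivative at each point of $W$ is compact.

A \emph{trajectory} of $F_*$ is a path $\gamma$, locally of class $W$, with $\dot\gamma+F_*(\gamma)=0$. We compare trajectories of different lengths by reparametrizing them linearly. Applying \eqref{eq:small} and \eqref{eq:id} to differences shows that, on trajectories of positive length, the topology of $W$ is that of uniform convergence in $\Cs$.

\subsection{Unique continuation and short trajectories}

In \cite{Suw21}, unique continuation at this regularity is deduced from a theorem of Wolff. Our equation is nonlocal, but we only need to continue across slices. For this a weighted estimate in the style of \cite{LiM60,AN67} is enough.

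\begin{lemma}[unique continuation]\label{lem:ucp}
Let $v\in W$ on $[0,T]$ satisfy $v(0)=0$ and $\|\dot v+l_0v\|_0^2\le m(t)\|v\|^2$, where $m\ge0$ is integrable. Then $v=0$.
\end{lemma}

\begin{proof}
By subdividing, we may assume $\int m\le1/8$. Fix $T'<T$ and a cutoff function $\chi$ with $\chi=1$ on $[0,T']$ and $\chi(T)=0$. For $k>0$ put
\[
\mu(t)=k\exp\Bigl(-8\int_0^tm\Bigr),\qquad\varphi(t)=\int_t^{T'}\mu,\qquad u=e^\varphi\chi v .
\]
Since $u$ vanishes at both ends and $\dot\mu=-8m\mu$,
\[
J:=\int\|\dot u+(l_0+\mu)u\|_0^2=\int\Bigl(\|\dot u\|_0^2+\|(l_0+\mu)u\|_0^2+8m\mu\|u\|_0^2\Bigr).
\]
The derivative of $\langle|l_0+\mu|u,u\rangle_{L^2}$ is at most the last integrand, as one checks on each eigenspace. Since $\Lambda\le|l_0+\mu|+\mu$, it follows that $\|u(t)\|^2\le J+\mu\|u(t)\|_0^2$. Thus $\int m\|u\|^2\le J/4$.

On the other hand, $\dot u+(l_0+\mu)u=e^\varphi\chi(\dot v+l_0v)+e^\varphi\dot\chi v$, and $\varphi\le0$ on the support of $\dot\chi$. So $J\le2\int m\|u\|^2+C\le J/2+C$, with $C$ independent of $k$. Hence $\|u(t)\|_0^2\le TJ$ stays bounded as $k\to\infty$. For $t<T'$ we have $\varphi(t)\to\infty$, so $v(t)=0$.
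\end{proof}

By \eqref{eq:n2}, the lemma applies to the difference of two trajectories with the same initial point. Thus a trajectory of given length is determined by its initial point.

\begin{lemma}[short trajectories]\label{lem:short}
For $x_0\in\Cs$ there are $r>0$ and a neighborhood of $(x_0,0)$ in $\Cs\times[0,\infty)$ with the following property. For $(w,T)$ in the neighborhood, exactly one trajectory $\gamma$ of $F_*$ of length $T$ stays within $r$ of $x_0$ and has $\gamma^+(0)+\gamma^-(T)=w$. It depends continuously on $(w,T)$ in the uniform topology, and smoothly for $T>0$. The map $G_T(w)=\gamma^-(0)+\gamma^+(T)$ satisfies
\[
\|DG_T(w)-e^{-T\Lambda}\|\to0\quad\text{as }(w,T)\to(w_0,0)
\]
for every $(w_0,0)$ in the neighborhood.
\end{lemma}

\begin{proof}
Write the inverse of \eqref{eq:aps} as $(f,w)\mapsto R_Tf+E_Tw$, so that $E_Tw=e^{-t\Lambda}w^++e^{-(T-t)\Lambda}w^-$. We must solve $\gamma=E_Tw-R_TN_*(\gamma)$. Given $\delta$, estimate \eqref{eq:small} provides $r$ and $M$ such that $N_*:W\to L^2(I;\Cs_0)$ has Lipschitz constant $\delta+M\sqrt T$ on the paths within $r$ of $x_0$. For small $\delta$ and then small $T$, the map $R_TN_*$ is $\frac12$-Lipschitz there. This gives uniqueness.

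As $(w,T)\to(w_0,0)$, we have $E_Tw\to w_0$ uniformly and $|E_Tw|\to0$, by dominated convergence over the spectrum. Hence $N_*(E_Tw)\to0$. The contraction principle on the ball of radius $r/2$ about $E_Tw$ gives existence near $(x_0,0)$, and shows that $\gamma\to w_0$ uniformly. Smoothness for $T>0$ follows from the implicit function theorem. Finally, $D_w\gamma=(1+R_TDN_*(\gamma))^{-1}E_T$, and $\|DN_*(\gamma)\|\to0$ by \eqref{eq:small} applied at $w_0$ with arbitrary $\delta$.
\end{proof}

\subsection{Compactness for bounded energy}

The Weitzenb\"ock formula gives, with $s$ the scalar curvature,
\begin{equation}\label{eq:weitz}
\|\grad\Lc\|_{L^2}^2=\int_Y\Bigl(|da|^2+|\nabla_{B_0+a}\psi|^2+\tfrac14|\psi|^4+\tfrac s4|\psi|^2\Bigr).
\end{equation}
In particular, a bound on $\|\grad\Lc(x)\|_{L^2}$ bounds $\|x\|_1$. The gradient is orthogonal to the gauge orbits, so the \emph{energy} of a trajectory $\gamma=(a,\psi)$ of $F$ is
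\begin{equation}\label{eq:energy}
\begin{aligned}
\mathcal E(\gamma):=\Lc(\gamma(0))-\Lc(\gamma(T))&=\int_0^T\|\grad\Lc\|_{L^2}^2\\
&=\int_{[0,T]\times Y}\bigl(|\dot a|^2+|d\xi|^2+|\dot\psi+\xi\psi|^2\bigr).
\end{aligned}
\end{equation}
The next two results adapt the compactness argument of \cite[Theorem 5.1.1]{KM} to this gauge and to short cylinders.

\begin{lemma}[energy bound]\label{lem:energy}
Let $\gamma$ be a trajectory of $F$ with length $T\le1$, $\mathcal E(\gamma)\le R$ and $\min_t\|\gamma(t)\|\le R$. Then $|\gamma|^2\le C_R(\mathcal E(\gamma)+T)$.
\end{lemma}

\begin{proof}
Put $e=\mathcal E(\gamma)+T$. By \eqref{eq:weitz} and \eqref{eq:energy}, the time integrals of
\[
\|\dot a\|_0^2+\|a\|_1^2,\quad\|\psi\|_{L^4}^4,\quad\|\nabla_{B_0+a}\psi\|_{L^2}^2,\quad\|\dot\psi+\xi\psi\|_{L^2}^2,\quad\|\xi\|_{L^6}^2
\]
are at most $Ce$. So $\sup\|a\|\le C_R$. As $\|a\|_{L^4}^4\le C\|a\|^2\|a\|_1^2$, we get $\int\|a\|_{L^4}^4\le C_Re$, and therefore $\int\|\psi\|_1^2\le C_Re$. Since $\xi$ is imaginary,
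\[
\Bigl|\frac d{dt}\int_Y|\psi|^3\Bigr|\le3\|\psi\|_{L^4}^2\|\dot\psi+\xi\psi\|_{L^2}.
\]
Thus $\sup\|\psi\|_{L^3}\le C_R$ and $\int\|\xi\psi\|_{L^2}^2\le C_Re$. This gives the bound on $\dot\psi$.
\end{proof}

\begin{proposition}[compactness of trajectories]\label{prop:compact}
Let $\gamma_i$ be trajectories of $F$ with bounded energy and lengths $T_i\to T<\infty$.
\begin{enumerate}
\item[(a)] If $T>0$, a subsequence converges to a trajectory $\gamma$, weakly in $W$ and strongly on interior subintervals, and $\liminf\Lc(\gamma_i(0))\ge\Lc(\gamma(0))$. The convergence is strong up to the initial point if $\Lc(\gamma_i(0))\to\Lc(\gamma(0))$. It is strong up to the final point if $\liminf\Lc(\gamma_i(T_i))\ge\Lc(\gamma(T))$.
\item[(b)] If $T=0$ and $\gamma_i(0)$ is bounded, then $\gamma_i(T_i)-\gamma_i(0)\wto0$. If also $\gamma_i(0)\to z$ and $\mathcal E(\gamma_i)\to0$, then $\gamma_i\to z$ uniformly.
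\end{enumerate}
\end{proposition}

\begin{proof}
(a) Every subinterval of a fixed length contains a time at which the gradient, and so $\|\gamma_i\|_1$, is uniformly bounded. By Lemma~\ref{lem:energy}, the sequence is bounded in $W$. A weak limit $\gamma$ is a trajectory. By \eqref{eq:energy}, the energy on each subinterval is lower semicontinuous.

We claim that the convergence is strong on any subinterval where no energy is lost. Each nonnegative term in \eqref{eq:weitz} and \eqref{eq:energy} is lower semicontinuous, and the curvature term is continuous. So each term converges. Hence $a_i\to a$ in $W$ and so in $L^4$, and $\psi_i\to\psi$ in $L^4$. Also $\nabla_{B_0+a_i}\psi_i$, $d\xi_i$ and $\dot\psi_i+\xi_i\psi_i$ converge in $L^2$. It follows that $\psi_i\to\psi$ in $L^2(I;\Cs_1)$. Write
\[
\xi_i\psi_i-\xi\psi=(\xi_i-\xi)\psi_i+\xi(\psi_i-\psi).
\]
Here $\xi_i\to\xi$ in $L^2(I;L^6)$, while $\|\psi_i(t)-\psi(t)\|_{L^3}$ is bounded and tends to $0$ in measure. Both terms therefore tend to $0$ in $L^2$. So $\dot\psi_i\to\dot\psi$, which proves the claim.

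A subsequence converges in $\Cs$ at almost every time, and no energy is lost between two such times. The assertions about the endpoints follow by considering the interval between an endpoint and such a time.

(b) We have $\|\gamma_i(t)-\gamma_i(0)\|_0\le\sqrt{T_i}\,|\gamma_i|\to0$. The oscillation of $\|\gamma_i(t)\|^2$ is at most $C(\mathcal E(\gamma_i)+T_i)$. Both assertions follow.
\end{proof}

Let $K$ be the union of the finite energy trajectories $\mathbb R\to\Cs$ of $F$. The \emph{stable set} $Z$ consists of the points $x$ at which a finite energy trajectory $\gamma_x:[0,\infty)\to\Cs$ starts.

\begin{lemma}[stable set]\label{lem:stable}
The set $K$ is compact, $Z$ is closed, and $\Lc$ is bounded below on $Z$. On bounded intervals, $\gamma_x$ depends continuously on $x\in Z$. As $t\to\infty$, $\gamma_x(t)$ approaches $K$, uniformly for $x$ in a compact subset of $Z$.
\end{lemma}

\begin{proof}
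Arbitrarily far along an end of a finite energy trajectory there are times with $\|\grad\Lc\|_{L^2}\le1$. At these times $|\Lc|\le c_0$, for a fixed constant $c_0$. So $\Lc\ge-c_0$ on $Z$ and $|\Lc|\le c_0$ on $K$. Now apply Proposition~\ref{prop:compact}(a) and a diagonal argument to three kinds of sequences: trajectories in $K$; trajectories $\gamma_{x_i}$ with $x_i\to x$; and their translates $\gamma_{x_i}(t_i+\cdot)$ with $t_i\to\infty$.
\end{proof}

\subsection{Hybrid trajectories}

We fix a convex neighborhood of $K$ on which the nonlinearity is small. Let $R=1+\max_K\|x\|$, and choose $\epsilon\le1$ with $C_R\epsilon\le\frac14$ in \eqref{eq:n1}. Choose $\lambda_0$ with $\|x-p_{\lambda_0}x\|<\epsilon$ on $K$. Let $K_0$ be the convex hull of $p_{\lambda_0}K$, and let $U$ be its open $\epsilon$-neighborhood in $\Cs$.

Then $U$ is bounded and convex, it contains $K$, and $p_\lambda U\subset U$ for $\lambda\ge\lambda_0$. Estimate \eqref{eq:small} holds on $\overline U$ with $\delta=\frac14$ and with $M$ independent of $\lambda\ge\lambda_0$. By convexity,
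\begin{equation}\label{eq:lip}
\|N_*(x)-N_*(x')\|_0\le\tfrac14\|x-x'\|_1+M\|x-x'\|_0,\qquad\|N_*(x)\|_0\le\tfrac14\|x\|_1+C
\end{equation}
for $x,x'\in\overline U\cap\Cs_1$. A \emph{hybrid trajectory} is a concatenation of finitely many trajectories of $F$ and $F_\lambda$, for one $\lambda\ge\lambda_0$.

\begin{proposition}[compactness of hybrid trajectories]\label{prop:hybrid}
Let $\gamma_i:[0,T]\to\overline U$ be hybrid trajectories. Assume either that $\lambda_i\to\infty$, or that $\lambda$ is fixed and each has at most three pieces. Then a subsequence converges to a path $\gamma$ in $\overline U$, weakly in $W$ and strongly on interior subintervals. In the first case $\gamma$ is a trajectory of $F$. In the second it is a hybrid trajectory with the limiting switching times.

Moreover, $d_i=\gamma_i(0)-\gamma(0)$ satisfies $\|d_i^-\|\le\|d_i^+\|+o(1)$. If $d_i\to0$, the convergence is strong up to the initial point.
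\end{proposition}

\begin{proof}
By \eqref{eq:id} and \eqref{eq:lip}, the sequence is bounded in $W$. Pass to a subsequence which converges weakly, and in $\Cs_{3/4}$ at almost every time. In the second case, let the switching times converge too. The limit $\gamma$ lies in the closed convex set $\overline U$ and solves the limiting equation.

Let $N_i$ and $N_\infty$ be the time-dependent nonlinearities in the equations for $\gamma_i$ and $\gamma$. By dominated convergence, $N_i(\gamma)\to N_\infty(\gamma)$ in $L^2(I;\Cs_0)$. By \eqref{eq:lip}, the difference $v_i=\gamma_i-\gamma$ satisfies $\|\dot v_i+l_0v_i\|_0\le\frac14\|v_i\|_1+e_i(t)$, where $e_i\to0$ in $L^2$. For a smooth function $\chi$ with $\chi(T)=0$, identity \eqref{eq:id} gives
\[
\tfrac12|\chi v_i|^2+\chi(0)^2\|d_i^-\|^2\le\chi(0)^2\|d_i^+\|^2+o(1).
\]
Take first $\chi(0)=0$ and then $\chi(0)=1$.
\end{proof}

\begin{corollary}[isolation]\label{cor:isolation}
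There is $T_0$ such that, for all large $\lambda$, every hybrid trajectory $\gamma:[-T_0,T_0]\to\overline U$ has $\gamma(0)\in U$.
\end{corollary}

\begin{proof}
Otherwise there are counterexamples with $T_0,\lambda\to\infty$. They converge to a trajectory $\gamma:\mathbb R\to\overline U$ of $F$ with $\gamma(0)\notin U$. But $\Lc$ is bounded on $\overline U$, so $\gamma(0)\in K\subset U$.
\end{proof}

We recall the construction of \cite{Man03}; see also \cite[Chapter 3]{LM18}. Take a sufficiently large closed ball $\mathcal B$ in $\Cs_5$, and then $\lambda$ sufficiently large. The maximal invariant set $S_\lambda$ of the flow of $F_\lambda$ in $\mathcal B\cap V_\lambda$ is isolated. If $I_\lambda$ is its equivariant Conley index, then $\II=\Sigma^{-V_\lambda^-}I_\lambda$ is independent of $\mathcal B$ and $\lambda$ up to stable equivalence, and $\SWF(Y,\spc)=\Sigma^{-n\mathbb C}\II$. (These references smooth the projections as functions of $\lambda$, which does not affect the index.)

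\begin{lemma}[the approximate invariant set]\label{lem:manolescu}
For $\mathcal B$ large and then $\lambda$ large, $S_\lambda$ is the maximal invariant set of $F_\lambda$ in $\overline U\cap V_\lambda$, and $S_\lambda\subset U$.
\end{lemma}

\begin{proof}
Let $\gamma:\mathbb R\to\overline U\cap V_\lambda$ be a trajectory. All the following bounds are independent of $\gamma$ and $\lambda$. As above, $\gamma$ is bounded in $W$ on unit intervals. Its derivative $v=\dot\gamma$ satisfies $\|\dot v+l_0v\|_0\le\frac14\|v\|_1+M\|v\|_0$. Applying \eqref{eq:id} to a cutoff of $v$ bounds $\sup\|\dot\gamma\|$. The equation and \eqref{eq:lip} then bound $\sup\|\gamma\|_1$.

For $s\ge1$, the map $N_*$ sends bounded subsets of $\Cs_s$ to bounded subsets of $\Cs_{s-1/2}$. The Green's function $\pm e^{-|t|\Lambda}\Pi^\pm$ of $\partial_t+l_0$ has integrable norm as an operator $\Cs_{s-1/2}\to\Cs_{s+1/4}$. By iteration, $\gamma$ is bounded in $\Cs_5$. So it lies in $\mathcal B$, if $\mathcal B$ is large.

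Conversely, take complete trajectories of $F_{\lambda_i}$ in $\mathcal B$ with $\lambda_i\to\infty$. By Arzel\`a-Ascoli, a subsequence converges locally uniformly in $\Cs_4$ to a bounded trajectory of $F$, which lies in $K$. So $S_\lambda\subset U$ for large $\lambda$.
\end{proof}

From now on we fix $\lambda$ for which the last two results hold, and put $F^0=F$ and $F^1=F_\lambda$. Let $Z^i$ be the set of initial points of trajectories $[0,\infty)\to U$ of $F^i$. Define $\widehat Z^i$ in the same way with $\overline U$ in place of $U$. By Proposition~\ref{prop:hybrid}, $\widehat Z^i$ is closed and the trajectory depends continuously on its initial point in $\widehat Z^i$. By Corollary~\ref{cor:isolation}, $Z^i$ is open in $\widehat Z^i$. By Lemma~\ref{lem:stable}, $Z^0$ is also open in $Z$.

\section{Semi-infinite chains}\label{sec:chains}

Technical conventions vary between the references, so we define the groups in full. We then show that the compactness axioms hold automatically near each point. This leads to the notion of a local chain.

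\subsection{Homology and bordism groups}

We use the weak corners introduced in \cite{Lip14a}. An \emph{lc-manifold} is a space $P$ partitioned into smooth Hilbert manifolds $P_j$, $j\ge0$, called strata. Each point of $P_j$ must be the center of a chart $O\times[0,\epsilon)^j\to P$. Here $O$ is open in a Hilbert space, and a chart is an open embedding which maps each stratum of the model diffeomorphically onto an open subset of the corresponding stratum of $P$.

A map on $P$ is \emph{lc-smooth} if it is continuous, it is smooth on each stratum, and each point has a chart in which the derivative along $O$ is continuous in operator norm. The boundary $\partial P$ consists of pairs of a point and a local codimension one face through it. By the implicit function theorem with parameters, a preimage which is transverse on every stratum is again an lc-manifold.

\begin{definition}[chains]\label{def:chain}
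An lc-smooth map $\sigma:P\to\Cs$ is \emph{semi-infinite} if, on each stratum, $\Pi^-D\sigma$ is Fredholm and $\Pi^+D\sigma$ is compact. Its \emph{index} is that of $\Pi^-D\sigma$ on $P_0$. It is a \emph{chain} if in addition:
\begin{enumerate}
\item[(C1)] $\Lc\circ\sigma$ is bounded above, and $\sigma$ is bounded on every set on which $\Lc\circ\sigma$ is bounded below;
\item[(C2)] if $\sigma(p_i)\wto z$ and $\liminf\Lc(\sigma(p_i))\ge\Lc(z)$, then $p_i$ has a convergent subsequence.
\end{enumerate}
\end{definition}

Condition (C2) implies that $\limsup\Lc(\sigma(p_i))\le\Lc(z)$ whenever $\sigma(p_i)\wto z$. So (C1) and (C2) are equivalent to Axioms 1--3 of \cite{Lip09}. A chain is a proper map. An \emph{orientation} or a \emph{framing} of $\sigma$ is an orientation or a stable trivialization of the index bundle of $\Pi^-D\sigma$. We call either one a \emph{structure}.

\begin{definition}[semi-infinite groups]\label{def:groups}
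The bordism groups are generated by the isomorphism classes of smooth chains of index $k$ without boundary, with the relevant structure. Disjoint union is addition, and the boundary of a smooth chain with boundary is zero.

For homology, call an oriented chain \emph{trivial} if it has an orientation-reversing automorphism. Call a chain of index $k$ \emph{small} if its image lies in the image of a smooth semi-infinite map whose components have index less than $k$. Let $\widetilde C_k$ be generated by the isomorphism classes of oriented chains of index $k$, with disjoint union as addition and trivial chains set to zero. Let $S_k\subset\widetilde C_k$ be generated by the small chains. Then $\Hsi_*(\Cs)$ is the homology of
\[
C_k=\widetilde C_k\big/\{s\in S_k:\partial s\in S_{k-1}\}.
\]
\end{definition}

\begin{remark}[operations on chains]\label{rmk:natural}
Each operation that we apply to homology chains is a transverse fiber product with a space built from $\Cs$ and from auxiliary data: a time, a function or a regular value. Such an operation respects isomorphisms and disjoint unions, and it preserves trivial chains. It preserves small chains, because it can also be applied to the map which covers the image. If it is a chain map or a chain homotopy on $\widetilde C_*$, it therefore descends to $C_*$.

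A class, or an equality of classes, is witnessed by finitely many chains. The auxiliary data below can always be chosen for finitely many chains and covering maps at once. We shall therefore describe each construction for a single chain.
\end{remark}

\subsection{Tame sets}

Let $\sigma:P\to\Cs$ be continuous. A closed set $P'\subset P$ is \emph{tame} if $\sigma(P')$ is bounded and every sequence in $P'$ has a subsequence which either converges, or satisfies $\sigma(p_i)=z+d_i$ with
\begin{equation}\label{eq:tame}
d_i\wto0,\qquad\lim\|d_i^+\|<\lim\|d_i^-\|,\qquad\limsup\Lc(\sigma(p_i))<\Lc(z).
\end{equation}
Closed subsets and finite unions of tame sets are tame. On a tame set, (C1) and (C2) hold, and both $\sigma$ and $\Pi^{<-\mu}\sigma$ are proper for every $\mu$.

\begin{lemma}[local structure]\label{lem:tame}
There is $r_0>0$ such that the following hold.
\begin{enumerate}
\item[(a)] Let $\Theta$ be a compact metric space and $\Delta\subset\Cs^{<-\mu}$, $\mu>0$, a closed ball of radius at most $r_0$. Let $b:\Theta\times\Delta\to\Cs$ be continuous and $\frac14$-Lipschitz in the second variable. Then $\Theta\times\Delta$ is tame for $\sigma(\theta,y)=y+b(\theta,y)$.
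\item[(b)] Near each point, a semi-infinite map has this form in some chart. Here $\theta=(\zeta,t)\in\mathbb R^m\times[0,\epsilon)^j$, the map $b$ takes values in $\Cs^{\ge-\mu}$, its derivative is compact, and $\|D_yb\|<\frac14$.
\end{enumerate}
In particular, every compact subset of the domain of a semi-infinite map has a tame neighborhood.
\end{lemma}

\begin{proof}
(a) Assume that $\theta_i\to\theta$, $y_i\wto y$ and $\|y_i-y\|\to r\le2r_0$. If $r=0$, the sequence converges, so let $r>0$. The vectors $b(\theta_i,y_i)-b(\theta_i,y)$ have norm at most $r/4+o(1)$. Subtracting their weak limit does not increase this asymptotic bound. So $d_i=(y_i-y)+e_i$ with $\limsup\|e_i\|\le r/4$, and along a subsequence $\lim\|d_i^+\|\le r/4$ and $\lim\|d_i^-\|\ge3r/4$.

We have $d_i\wto0$ in $L^3$ and $d_i\otimes d_i\wto0$ in $L^{3/2}$. The mixed terms in $\Lc(z+d_i)$ therefore tend to zero, and
\[
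\Lc(z+d_i)-\Lc(z)=\Lc(d_i)+o(1)\le-r^2/4+Cr^3+o(1).
\]
The constant $C$ depends only on $(Y,\spc,g)$, so a small $r_0$ gives \eqref{eq:tame}.

(b) The operator $\Pi^-D\sigma$ has finite-dimensional cokernel, so $\Pi^{<-\mu}D\sigma$ is onto at the given point for large $\mu$. Take $y=\Pi^{<-\mu}\sigma$ as a coordinate. Then $b=\Pi^{\ge-\mu}\sigma$ has compact derivative. Increasing $\mu$ moves finitely many coordinates from $y$ to $\zeta$ and makes $D_yb$ small at the point, hence nearby.
\end{proof}

In these coordinates, an orientation amounts to an orientation of the fibers of $\Pi^{<-\mu}\sigma$. They are finite-dimensional topological manifolds with corners, so boundary orientations are defined as usual.

\begin{lemma}[tame sets and stable sets]\label{lem:meet}
If $P'$ is tame, the preimages of $Z$, $\widehat Z^0$ and $\widehat Z^1$ in $P'$ are compact. If $\sigma$ is a chain, then $\sigma^{-1}(Z)$ is compact.
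\end{lemma}

\begin{proof}
The three sets are closed. Given a sequence in one of the preimages, consider the trajectories of length $1$ which start at its image. For $Z$ their energies are bounded, and Proposition~\ref{prop:compact}(a) supplies the hypothesis of (C2). For $\widehat Z^i$, Proposition~\ref{prop:hybrid} excludes \eqref{eq:tame}.
\end{proof}

\subsection{Local chains}

\begin{definition}[local chains]
Let $Z_*\subset\Cs$ be locally closed. A \emph{local chain} along $Z_*$ is a semi-infinite map $\sigma:P\to\Cs$ for which $\sigma^{-1}(Z_*)$ is compact. We identify it with its restrictions to open neighborhoods of $\sigma^{-1}(Z_*)$. Applying Definition~\ref{def:groups} to these germs gives groups $\hh_*(Z_*)$.
\end{definition}

Representatives can be chosen compatibly. Take a tame neighborhood $P'$ of $\sigma^{-1}(Z_*)$. For an open set $O\supset Z_*$, let $\sigma|O$ be the restriction of $\sigma$ to $P'\cap\sigma^{-1}(O)$. Since $\sigma$ is a closed map on $P'$, these sets form a neighborhood basis of $\sigma^{-1}(Z_*)$. So for small $O$ they are open in $P$, and any finitely many isomorphisms of germs become isomorphisms of the maps $\sigma|O$. Thus Remark~\ref{rmk:natural} applies to local chains too.

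\section{Flowing chains}\label{sec:flow}

The initial value problem for $F_*$ is ill-posed, so the flow acts on chains as a correspondence. Let $\sigma:P\to\Cs$ be semi-infinite, and let $\tau$ be a positive smooth function on an open set containing its image. Consider the pairs $(p,\gamma)$ in which $\gamma$ is a trajectory of $F_*$ of some length $T$ and $\gamma(0)=\sigma(p)$. We topologize them as a subset of $P\times[0,\infty)\times C^0([0,1];\Cs)$.

Let $\Phi_\tau\sigma$ be the map $(p,\gamma)\mapsto\gamma(T)$ on the pairs with $T=\tau(\sigma(p))$. Let $\Psi_\tau\sigma$ be the same map on the pairs with $0\le T\le\tau(\sigma(p))$. The pairs with $T=0$ form a copy of $P$.

\subsection{The flow homotopy}

\begin{proposition}[flowing a semi-infinite map]\label{prop:flow}
If $\sigma$ has index $k$, then $\Phi_\tau\sigma$ and $\Psi_\tau\sigma$ are semi-infinite of index $k$ and $k+1$. They inherit any structure on $\sigma$, and
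\[
\partial\Phi_\tau\sigma=\Phi_\tau\partial\sigma,\qquad
\partial\Psi_\tau\sigma=\Phi_\tau\sigma-\sigma-\Psi_\tau\partial\sigma .
\]
If $\sigma$ is smooth, both are smooth where $T>0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $T>0$. After reparametrization, the equations $\dot\gamma+TF_*(\gamma)=0$ and $\gamma(0)=\sigma(p)$ are smooth in $(p,T,\gamma)$ on each stratum. In the original time variable, their linearization is
\[
\mathcal D(e,v)=\bigl(\dot v+l_0v+DN_*(\gamma)v+Be,\ D\sigma\,e-v(0)\bigr),\qquad e\in T_pP,\ v\in W .
\]
Here $B=0$ if $T$ is held fixed, and $B$ has rank at most one if $T=\tau(\sigma(p))$. Add the component $v^-(T)$, and multiply the compact term $DN_*(\gamma)v+Be$ by $s\in[0,1]$. Call the result $\mathcal D_s$. Eliminating $v$ from $\mathcal D_0$ by means of \eqref{eq:aps} leaves $\Pi^-D\sigma$. So all the $\mathcal D_s$ are Fredholm, and their index bundles are identified with the pullback of that of $\sigma$. In particular, $\mathcal D$ has closed range.

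Suppose that $(\eta,\eta')$ is orthogonal to this range. Testing against $(0,v)$ with $v(0)=0$ gives
\[
\dot\eta=l_0\eta+DN_*(\gamma)^*\eta\quad\text{in }L^2(I;\Cs_{-1}),\qquad\eta(T)=0 .
\]
Thus $u(t)=\Lambda^{-1}\eta(T-t)$ lies in $W$ and vanishes at $0$. By the adjoint of \eqref{eq:n3},
\[
\|\dot u+l_0u\|_0\le C\bigl(1+\|\gamma(T-t)\|_1\bigr)\|u\| .
\]
Lemma~\ref{lem:ucp} gives $\eta=0$, and then $\eta'=0$. So $\mathcal D$ is onto, and the equations are transverse.

On $\ker\mathcal D$, the map $v^-(T)$ is Fredholm, with the index bundle of $\mathcal D_1$. The map $v^+(T)$ is compact, since it is the sum of $e^{-T\Lambda}v^+(0)$ and a bounded operator applied to the compact term. Letting $T$ vary adds a trivial line to the index bundle.

\textbf{Step 2.} We construct a chart at a point with $T=0$. Use the coordinates of Lemma~\ref{lem:tame}(b), and apply Lemma~\ref{lem:short} with the spectrum split at $-\mu$. Write $G_T^\pm$ for the two components of $G_T$, and put $y'=\Pi^{<-\mu}\gamma(T)$. Nearby pairs $(p,\gamma)$ correspond to the solutions of
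\[
y=G_T^-\bigl(b(\theta,y)+y'\bigr),
\]
and the final point is $f=y'+G_T^+(b(\theta,y)+y')$. The right side of the equation equals $y'$ when $T=0$. Its derivative in $y$ is small, because $e^{-T\Lambda}$ preserves the splitting. By the contraction principle, $y$ is a continuous function of $(\theta,y',T)$ which is smooth on strata. So $(\zeta,y',t,T)$ is a chart.

Let $o(1)$ denote operators which tend to zero in norm as we approach any point with $T=0$. The derivatives along $(\zeta,y')$ are
\begin{equation}\label{eq:chart}
dy=e^{-T\Lambda}dy'+o(1),\qquad df=dy'+e^{-T\Lambda}Db\,(d\zeta,e^{-T\Lambda}dy')+o(1).
\end{equation}
The operator $Db$ is compact, and $e^{-T\Lambda}$ is self-adjoint and tends strongly to $1$. So $df\to D\sigma$ in norm, and $f$ is lc-smooth.

\textbf{Step 3.} For small $T$, the proof of Lemma~\ref{lem:short} lets us eliminate $v$ from $\mathcal D_s$ for every $s$. What remains is $\Pi^-D\sigma+o(1)$. The identification of index bundles in Step 1 thus extends to the identity at $T=0$. This gives the boundary formula with structures.
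\end{proof}

The same proof applies when $\tau$ depends on an additional parameter.

\begin{proposition}[flowing a chain]\label{prop:flowchain}
If $\sigma$ is a chain and $F_*=F$, then $\Psi_1\sigma$ is a chain.
\end{proposition}

\begin{proof}
The functional decreases along trajectories, so it is bounded above at the final points. A lower bound there bounds the initial points and the energies. Lemma~\ref{lem:energy} then gives (C1).

For (C2), suppose that $\gamma_i(T_i)\wto z$, $\liminf\Lc(\gamma_i(T_i))\ge\Lc(z)$ and $T_i\to T$. If $T>0$, Proposition~\ref{prop:compact}(a) and (C2) for $\sigma$ give a convergent subsequence of $p_i$. The trajectories then converge strongly up to both endpoints. If $T=0$, then $\sigma(p_i)\wto z$ and $\Lc(\sigma(p_i))\ge\Lc(\gamma_i(T_i))$. Again a subsequence of $p_i$ converges. Then $\mathcal E(\gamma_i)\to0$, and $\gamma_i\to z$ uniformly by Proposition~\ref{prop:compact}(b).
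\end{proof}

\subsection{Smoothing the homotopy}

The next result is needed only for the bordism groups. For these, homotopies are applied only to maps without boundary.

\begin{proposition}[smoothing]\label{prop:smooth}
Let $\sigma$ be smooth and without boundary. Let $f:\mathcal W\to\Cs$ be the restriction of $\Psi_\tau\sigma$ to an open set. If $f$ is a chain, or a local chain along $Z$, $Z^0$ or $Z^1$, then there is a smooth one with the same boundary.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We construct a collar. Using partitions of unity, choose an exponential map on $P$ and a smooth family of operators $Q_p:\Cs\to T_pP$ with $1-Q_pD\sigma_p$ compact. Near the face $T=0$, put
\[
\pi(p,\gamma)=\exp_p\bigl(Q_p(\gamma(T)-\gamma(0))\bigr)\in P .
\]
In the chart of Proposition~\ref{prop:flow}, the derivative along $(\zeta,y')$ is
\[
d\pi=(1-Q_pD\sigma)\,dp+Q_p\,df+o(1).
\]
By \eqref{eq:chart} and the compactness of $1-Q_pD\sigma$, it tends to the identity in norm as $T\to0$. So $(\pi,T)$ is a local homeomorphism to $P\times[0,\infty)$ near $P$, and a local diffeomorphism where $T>0$. It is the identity on the closed set $P$. Since the spaces are metrizable, it is injective on a neighborhood of $P$.

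This collar makes $\mathcal W$ a smooth manifold with boundary. In the collar, $f$ and its derivative along $P$ are continuous in norm up to $T=0$.

\textbf{Step 2.} We modify $f$. Near a point with $T=0$, the family $(1-s)f+s\,\sigma\circ\pi$ has the form of Lemma~\ref{lem:tame}(a), with $s\in[0,1]$ and $T$ included in $\theta$. Choose a countable, locally finite family of closed sets $\mathcal W_j$ whose interiors cover $\mathcal W$. We arrange that each one either lies in such a neighborhood, or is disjoint from $P$ and tame for $f$.

Let $\chi:\mathcal W\to[0,1]$ be smooth, equal to $1$ near $P$, supported in the collar, and zero on the sets of the second kind. Put
\[
\widetilde f=(1-\chi)f+\chi\,\sigma\circ\pi .
\]
This map is smooth and has the same boundary as $f$. Up to a term of finite rank, its derivative is a convex combination of those of $f$ and $\sigma\circ\pi$. Both of these are within $\frac14$ of the inclusion in the $y$ directions. So $\widetilde f$ is semi-infinite, and the linear homotopy transports the structure to it. By Lemma~\ref{lem:tame}(a), every $\mathcal W_j$ is tame for $\widetilde f$, whatever the choice of $\chi$. Given a positive continuous function $\varepsilon$ on $\mathcal W$, we can shrink the support of $\chi$ so that $\|\widetilde f-f\|<\varepsilon$.

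\textbf{Step 3.} Suppose that $f$ is a chain. Choose $\varepsilon$ so that $\varepsilon\le1/j$ on $\mathcal W_j$ and $|\Lc\circ\widetilde f-\Lc\circ f|\le1$. Then (C1) holds for $\widetilde f$. Every sequence has a subsequence which lies in a single $\mathcal W_j$, or one along which $\widetilde f-f\to0$. In the first case (C2) follows from tameness. In the second it follows from (C2) for $f$, because $\Lc$ is uniformly continuous on bounded sets.

Suppose instead that $f$ is a local chain along $Z_*$. Let $\widehat Z_*$ be the corresponding closed set, with $\widehat Z=Z$. Shrinking $\mathcal W$ before Step 2, we may assume that $f$ misses the closed set $\widehat Z_*\setminus Z_*$. Finitely many $\mathcal W_j$ cover a neighborhood of $f^{-1}(Z_*)$. Choose $\varepsilon$ so that $\widetilde f$ misses $\widehat Z_*\setminus Z_*$ everywhere, and misses $\widehat Z_*$ outside these sets. Then $\widetilde f^{-1}(Z_*)$ is compact, by Lemma~\ref{lem:meet}.
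\end{proof}

Consequently, in all four theories, $\sigma$ and $\Phi_\tau\sigma$ define the same class whenever $\Psi_\tau\sigma$ is a chain or a local chain.

\section{Comparison with the Floer spectrum}\label{sec:proof}

We construct isomorphisms
\[
\hh_*(\Cs)\cong\hh_*(Z)\cong\hh_*(Z^0)\cong\hh_*(Z^1)\cong\widetilde h_*(\II),
\]
one at a time, and then make them equivariant.

\subsection{Localization at the stable set}

\begin{proof}[Proof of the Localization Theorem]
By Lemma~\ref{lem:meet}, a chain defines a local chain along $Z$.

\textbf{Step 1.} We turn a local chain $\sigma$ along $Z$ into a chain. Take a tame neighborhood $P'$ of $\sigma^{-1}(Z)$ and a small open set $O\supset Z$. Since $\Cs$ is a separable Hilbert space, there is a smooth function $\beta:\Cs\to[0,1]$ which is positive exactly on $O$. Using the flow of $F$, put
\[
e(\sigma)=\Phi_{1/\beta}(\sigma|O).
\]
The functional is bounded above on its image. Consider a sequence $(p_i,\gamma_i)$ for which $\Lc$ is bounded below at the final points. The energies are bounded, and the lengths $T_i$ are at least $1$. Apply Proposition~\ref{prop:compact}(a) on $[0,1]$, and then (C2) on $P'$. A subsequence of $p_i$ converges to some $p\in P'$.

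Suppose that $\beta(\sigma(p))=0$. Then $T_i\to\infty$, and the $\gamma_i$ converge to a finite energy trajectory on $[0,\infty)$ starting at $\sigma(p)$. So $\sigma(p)\in Z\subset O$, a contradiction. Hence $\sigma(p)\in O$, and $T_i$ has a finite limit. Proposition~\ref{prop:compact}(a) now shows that the final points are bounded. It also shows that $\gamma_i$ converges strongly under the hypothesis of (C2). So $e(\sigma)$ is a chain.

\textbf{Step 2.} The preimage of $Z$ under $\Psi_{1/\beta}(\sigma|O)$ consists of initial segments of the trajectories $\gamma_{\sigma(p)}$, for $p\in\sigma^{-1}(Z)$. It is compact by Lemma~\ref{lem:stable}. So the germ of $e(\sigma)$ has the same class as $\sigma$. This proves surjectivity.

\textbf{Step 3.} Let $\sigma$ be a chain. It is proper, so for small $O$ the map $\sigma|O$ is its restriction to all of $\sigma^{-1}(O)$. Put $\beta_s=(1-s)\beta+s$. On the open subset of $P\times[0,1]$ where $\beta_s(\sigma(p))>0$, flow for the time $1/\beta_s$. Step 1, with $P$ in place of $P'$, shows that the result is a chain. It is a homotopy from $e(\sigma)$ to $\Phi_1\sigma$. By Proposition~\ref{prop:flowchain}, $e(\sigma)$ therefore has the same class as $\sigma$.

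If the germ of a cycle $\sigma$ is a boundary, applying $e$ to this relation shows that $e(\sigma)$ is a boundary. So $\sigma$ is one too. This proves injectivity.
\end{proof}

Since $Z^0$ is open in $Z$, a local chain along $Z^0$ can be shrunk so that it misses $Z\setminus Z^0$. It then becomes a local chain along $Z$.

\begin{proposition}[passing to an absorbing subset]\label{prop:absorb}
The resulting map $\hh_*(Z^0)\to\hh_*(Z)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\sigma$ be a local chain along $Z$. As in Step 2 above, $\Phi_T\sigma$ has the same class. By Lemma~\ref{lem:stable}, for large $T$ it meets $Z$ only in $Z^0$. This gives surjectivity.

Suppose that a cycle $\sigma$ along $Z^0$ bounds along $Z$. Applying $\Phi_T$ to the relation, with $T$ large, shows that $\Phi_T\sigma$ bounds along $Z^0$. The set $Z^0$ is forward invariant, so $\Psi_T\sigma$ is a local chain along $Z^0$. Hence $\sigma$ bounds along $Z^0$.
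\end{proof}

\subsection{Changing the flow}

In this subsection, $\Phi^i_T$ and $\Psi^i_T$ denote the operations for $F^i$, restricted to the open set of trajectories which stay in $U$. If $\sigma$ is a local chain along $Z^i$, then so is $\Psi_T^i\sigma$. Hence $\Phi^i_T$ acts as the identity on $\hh_*(Z^i)$.

\begin{proposition}[continuation]\label{prop:continuation}
Let $\sigma$ be a local chain along $Z^i$ and let $O\supset Z^i$ be small. For large $T$, the map $\Phi^i_T(\sigma|O)$ is a local chain along $Z^{1-i}$. This defines mutually inverse isomorphisms $\kappa_i:\hh_*(Z^i)\to\hh_*(Z^{1-i})$, $i=0,1$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Choose the tame neighborhood $P'$ of $\sigma^{-1}(Z^i)$ so that its image misses $\widehat Z^i\setminus Z^i$. Let $\Gamma$ be the space of tuples $(p,t_1,t_2,\gamma)$ with the following properties: $p\in P'$; $0\le t_1\le t_2\le\infty$; and $\gamma:[0,\infty)\to\overline U$ is a hybrid trajectory from $\sigma(p)$ which follows $F^{1-i}$ between $t_1$ and $t_2$, and $F^i$ at all other times. We use locally uniform convergence of $\gamma$.

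The space $\Gamma$ is compact. Indeed, for any sequence in it, Proposition~\ref{prop:hybrid} excludes \eqref{eq:tame}. So the points $p$ have a convergent subsequence, and the trajectories then converge up to the initial point.

The locus $t_1=\infty$ is a copy of $\sigma^{-1}(Z^i)$. The open conditions $\sigma(p)\in O$ and $\gamma([0,T_0])\subset U$ hold on it. By compactness, they hold whenever $t_1\ge T_\sigma$, for some $T_\sigma$. By Corollary~\ref{cor:isolation}, the whole of $\gamma$ then lies in $U$.

\textbf{Step 2.} Let $T\ge T_\sigma$ and $\sigma'=\Phi^i_T(\sigma|O)$. The preimage of $Z^{1-i}$ under $\sigma'$ is the compact locus $\{t_1=T,\ t_2=\infty\}$. So $\sigma'$ is a local chain along $Z^{1-i}$. Letting $t_1$ range over a compact interval shows that its class does not depend on $T$. Two choices of $P'$ and $O$ give the same germ for large $T$, by Step 1. So $\kappa_i$ is well defined.

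\textbf{Step 3.} The preimage of $Z^i$ under $\Phi^{1-i}_{T'}\sigma'$ is the locus $\{t_1=T,\ t_2=T+T'\}$. As $T'\to\infty$, it enters every neighborhood of $\{t_1=T,\ t_2=\infty\}$. For large $T'$, the germ of $\Phi^{1-i}_{T'}\sigma'$ along $Z^i$ is therefore unchanged if we first shrink $\sigma'$ to a given representative of its germ along $Z^{1-i}$. So it represents $\kappa_{1-i}\kappa_i[\sigma]$.

The preimage of $Z^i$ under $\Psi^{1-i}_{T'}\sigma'$ is the compact locus $\{t_1=T\le t_2\le T+T'\}$. So $\Psi^{1-i}_{T'}\sigma'$ is a local chain along $Z^i$. In $\hh_*(Z^i)$ we obtain
\[
\kappa_{1-i}\kappa_i[\sigma]=[\Phi^{1-i}_{T'}\sigma']=[\sigma']=[\sigma].\qedhere
\]
\end{proof}

\subsection{Proof of the comparison theorem}

Write $x=x_-+x_0+x_+$ according to $\Cs=\Cs^{<-\lambda}\oplus V_\lambda\oplus\Cs^{>\lambda}$. The flow of $F_\lambda$ is the product of a flow on $V_\lambda$ with linear flows which expand $x_-$ and contract $x_+$. Put $Z^V=Z^1\cap V_\lambda$, and let $X$ be the closed set $(\widehat Z^1\cap V_\lambda)\times\Cs^{>\lambda}$.

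Recall that $U$ is bounded and convex and that $p_\lambda U\subset U$. It follows that $Z^1\subset X$, and that $Z^1$ is preserved by $x_+\mapsto sx_+$ for $s\in[0,1]$. Moreover, $Z^1$ is open in $X$. This is because orbits in $\widehat Z^1\cap V_\lambda$ approach $S_\lambda\subset U$ uniformly, while $x_+$ decays exponentially.

Let $\hh_k^V$ be the group defined by the germs of maps $f:M\to V_\lambda$ with $f^{-1}(Z^V)$ compact. Here $M$ has finite dimension $k+\dim V_\lambda^-$, and the structure is placed on $TM-V_\lambda^-$. Such a map gives a local chain of index $k$ along $Z^1$,
\[
\iota f:M\times\Cs^{<-\lambda}\to\Cs,\qquad(m,y)\mapsto f(m)+y .
\]

\begin{proposition}[reduction to finite dimensions]\label{prop:thom}
The map $\iota:\hh_k^V\to\hh_k(Z^1)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\sigma=\sigma_-+\sigma_0+\sigma_+$ be a local chain along $Z^1$. Choose a tame neighborhood $P'$ of $\sigma^{-1}(Z^1)$ whose image misses $X\setminus Z^1$, and work with a representative $\sigma|O$. By the Sard-Smale theorem, $\sigma_-$ has arbitrarily small values $v$ which are regular on all strata. Let $f_v$ be the restriction of $\sigma_0$ to $\sigma_-^{-1}(v)$. Consider
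\[
\mathcal H=\{(p,y,s):\sigma_-(p)=sy+(1-s)v\},\qquad y\in\Cs^{<-\lambda},\ s\in[0,1],
\]
with the map $(p,y,s)\mapsto y+\sigma_0(p)+s\sigma_+(p)$.

The equation is transverse: for $s>0$ it can be solved for $y$, and for $s=0$ we use that $v$ is regular. The projection $y:\mathcal H\to\Cs^{<-\lambda}$ is Fredholm, with the index bundle of $\sigma_-$ plus a trivial line. The other components have compact derivative. So the map is semi-infinite and inherits the structure. It restricts to $\sigma$ at $s=1$ and to $\iota f_v$ at $s=0$.

We check compactness. The map $\sigma_-$ is proper on the closed set $\{p\in P':\sigma_0(p)\in\widehat Z^1\}$, and its zero set there is $\sigma^{-1}(Z^1)$. The points of this closed set with $\sigma_-(p)\in[0,1]v$ therefore form a compact set, which is as close to $\sigma^{-1}(Z^1)$ as we like when $v$ is small. Since $Z^1$ is open in $X$, these points then satisfy $\sigma(p)\in O$ and $\sigma_0(p)+s\sigma_+(p)\in Z^1$ for all $s\in[0,1]$. So the preimage of $Z^1$ in $\mathcal H$ is compact, and so is $f_v^{-1}(Z^V)$.

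Thus $[\sigma]=\iota[f_v]$, and $\iota$ is onto. The operation $\sigma\mapsto f_v$ commutes with boundaries and sends $\iota f$ to $f$. So $\iota$ is injective.
\end{proof}

We quote the following result.

\begin{theorem}[Lidman-Manolescu {\cite[Theorem 1.2.1, Corollary 1.2.2]{LM18}}]\label{thm:LM}
For a spin$^c$ rational homology sphere there are isomorphisms of absolutely graded groups, with integer coefficients,
\[
\HMto_*(Y,\spc)\cong\widetilde H^{S^1}_*(\SWF(Y,\spc)),\qquad\widetilde{HM}_*(Y,\spc)\cong\widetilde H_*(\SWF(Y,\spc)).
\]
\end{theorem}

\begin{proof}[Proof of the Comparison Theorem]
The Localization Theorem and Propositions~\ref{prop:absorb}, \ref{prop:continuation} and~\ref{prop:thom} give $\hh_k(\Cs)\cong\hh_k^V$. The set $Z^V$ consists of the points of $V_\lambda$ whose forward orbit stays in $U$. By Lemmas~\ref{lem:manolescu}, \ref{lem:germs} and~\ref{lem:conley},
\[
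\hh_k^V\cong\widetilde h_{k+\dim V_\lambda^-}(I_\lambda)=\widetilde h_k(\II).
\]
Theorem~\ref{thm:LM} identifies the ordinary homology of $\II$.
\end{proof}

\subsection{The equivariant theory}

Chains in the bundle $\Cs_E\to E/G$ are defined as in Definition~\ref{def:chain}. Weak convergence is understood in local trivializations. The derivative $D\sigma$ is replaced by its vertical part with respect to a connection on $E$. A change of connection or trivialization alters it by an operator of finite rank.

\begin{proof}[Proof of the Equivariant Comparison Theorem]
The group $G$ acts by linear isometries and preserves $\Lc$, $l$ and $c$. It therefore preserves $K$, $U$, $Z$, $Z^0$ and $Z^1$. We replace these sets by the associated bundles, and let trajectories run in the fibers. In a local trivialization, a semi-infinite map to $\Cs_E$ is a semi-infinite map to $\Cs$ together with a map to $E/G$. The constructions above carry the second map along unchanged. Since $E/G$ is compact, it does not affect the compactness arguments.

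Two constructions need a modification. In Proposition~\ref{prop:smooth}, the points $f$ and $\sigma\circ\pi$ lie in nearby fibers. We interpolate along the short geodesic between their base points, and identify the fibers by parallel transport. Locally this inserts elements of $G$ close to $1$, which we include in the parameter $\theta$. In Proposition~\ref{prop:thom}, we replace $v$ by a section $\sum_\alpha\phi_\alpha v_\alpha$. Here $\phi_\alpha$ is a finite partition of unity subordinate to trivializations, and $v_\alpha\in\Cs^{<-\lambda}$. The Sard-Smale theorem gives transversality for generic small $(v_\alpha)$.

We arrive at germs along $E\times_GZ^V$ of maps $f:M\to E\times_GV_\lambda$, with a structure on $TM-f^*(E\times_GV^-_\lambda)$. If $(N,L)$ is an invariant index pair for $S_\lambda$, then $E\times_G(N,L)$ is an index pair for the fiberwise flow. By Appendix~\ref{sec:app}, our group is the $h$-homology of the Thom spectrum of $-E\times_GV_\lambda^-$ over this pair. That spectrum is $E_+\wedge_G\II$.

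Now let $G=S^1$ and $E=S^{2j+1}$. In degrees below $2j-C$, with $C$ independent of $j$, the homology of $E_+\wedge_G\II$ is the Borel homology of $\II$. Theorem~\ref{thm:LM} gives the formula for $\HMto$. It also gives the formula for $\overline{HM}$, because $\overline{HM}$ is $2$-periodic and agrees with $\HMto$ in high degrees \cite{KM}.

For the remaining formula, let $D\II$ be the Spanier-Whitehead dual. Poincar\'e duality on $\mathbb{CP}^j$ gives, for large $j$,
\[
\widetilde H_{k+2j+1}(E_+\wedge_G\II)\cong\widetilde H^{-1-k}(E_+\wedge_GD\II)\cong\widetilde H_{S^1}^{-1-k}(D\II).
\]
The dual of $\SWF(Y,\spc)$ is $\SWF(-Y,\spc)$ \cite{Man03}. By Theorem~\ref{thm:LM} and universal coefficients, the last group is $\HMto^{-1-k+2n}(-Y,\spc)$. By the duality of \cite[Sections 22.5 and 28.3]{KM}, this is $\widehat{HM}_{k-2n}(Y,\spc)$.
\end{proof}

\appendix
\section{Appendix}\label{sec:app}

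We record two finite-dimensional facts in the form used above. Let $V$ be a finite-dimensional manifold and $A\subset V$ a locally closed set. Put $h_*(V|A)=h_*(O,O\setminus A)$, where $O$ is any open set in which $A$ is closed. Structures may be placed on $TM-f^*\mathcal V$ for a vector bundle $\mathcal V$ on $V$. In that case $h$ is twisted by $-\mathcal V$, and the proofs are the same.

\begin{lemma}[germs compute local homology]\label{lem:germs}
The groups defined by germs of maps $f:M\to V$ with $f^{-1}(A)$ compact are $h_*(V|A)$.
\end{lemma}

\begin{proof}
Compact chains in $O$, relative to those in $O\setminus A$, compute $h_*(O,O\setminus A)$. For bordism this is the geometric definition of $h$. For homology it is the theorem of \cite{Lip14b}; see \cite{FMS22} for a detailed treatment of a variant. We recall the argument, since we need it for lc-manifolds.

Over a point, every chain of positive dimension is small, which gives the dimension axiom. Products with an interval give homotopy invariance. Given finitely many chains and a bounded smooth function $u$, Sard's theorem provides a level which is regular on all their strata and on the maps covering the small ones. Normalize so that the level is $0$ and $|u|\le1$. Cutting along it splits $f$ into $f^+$ and $f^-$. The crease
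\[
\{(m,t):0\le t\le2-|u(f(m))|\}
\]
is a chain homotopy between $f$ and $f^++f^-$. This gives excision. Cuts and creases are transverse preimages, so they exist for lc-manifolds. Smooth singular simplices map naturally to geometric chains. By the Mayer-Vietoris argument and compactness of supports, this map is an isomorphism on homology.

Passing to germs along $A$ maps the compact relative theory to the local one. Conversely, given finitely many germs, choose representatives which are proper over a common neighborhood $O'$ of $A$. Choose $u$ equal to $1$ near the compact part of $A$ which they meet, and equal to $-1$ outside a compact subset of $O'$. Cut along a regular level. Then $f^+$ is compact and has the same germ as $f$, and its new face misses $A$. If $f$ was compact to begin with, the crease shows that $f^+$ has the same relative class as $f$. So the map is bijective. For bordism, the same cut works, with $M\times[0,1]$ in place of the crease.
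\end{proof}

\begin{lemma}[the Conley index as local homology]\label{lem:conley}
Consider a smooth flow on $V$. Let $U$ be a relatively compact open set, and suppose that the maximal invariant set $S$ of $\overline U$ lies in $U$. Let $Z(U)$ be the set of points whose forward orbit stays in $U$. Then $h_*(V|Z(U))$ is the reduced $h$-homology of the Conley index of $S$.
\end{lemma}

\begin{proof}
By \cite{CE71}, $S$ has an isolating block $N\subset U$. This is a compact manifold with boundary on which the flow has only external tangencies. With its exit set $L$, it forms an index pair. Forward orbits in $\overline U$ approach $S$ uniformly. So $Z(\mathring N)$ is open in $Z(U)$, it is forward invariant, and it eventually contains the image of every compact subset of $Z(U)$. By Lemma~\ref{lem:germs} and the proof of Proposition~\ref{prop:absorb}, we get $h_*(V|Z(U))\cong h_*(V|Z(\mathring N))$.

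Let $A$ be the compact set of points whose forward orbit stays in $N$. It meets $\partial N$ only where the flow enters transversally, and $A\cap\mathring N=Z(\mathring N)$. Push in along a collar which follows the flow near $A\cap\partial N$. This gives $h_*(V|Z(\mathring N))\cong h_*(N,N\setminus A)$. Finally, the flow deformation retracts $N\setminus A$ onto $L$.
\end{proof}

\end{document}
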